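\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}

\title{The Consensus Threshold of Asynchronous Label Propagation\\ on Binomial Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Label propagation is a standard heuristic for detecting communities. Every vertex starts with a label of its own. The vertices are then visited in random order, and each takes the most frequent label among its neighbours. The binomial random graph $\Gnp$ has no communities, so a single label ought to survive. We determine, up to a constant factor, the density at which this begins to happen. If $p\ge C/\sqrt{n\log n}$, then with high probability all vertices agree after two rounds. If $\log n/n\ll p\le c/\sqrt{n\log n}$, and a vertex keeps its label whenever that label is tied for most frequent, then with high probability no label is ever held by $10\log n$ vertices. Earlier rigorous results concern synchronous variants of the algorithm and leave a gap between average degrees $n^{\varepsilon}$ and $n^{5/8+\varepsilon}$.
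\end{abstract}

\section{Introduction}

People tend to adopt the conventions that are most common among their contacts, and so tightly knit groups come to share them. The \emph{label propagation algorithm} of Raghavan, Albert and Kumara~\cite{RAK} turns this observation into a method for finding such groups. It gives each vertex a different label and lets the vertices, one at a time, take the label that is most frequent around them. The final label classes are reported as communities. The method is fast, has no parameters, and is widely used.

Little has been proved about it. The most basic test for a community detection method is a graph without communities, such as $\Gnp$, where the right answer is a single class. The experiments in~\cite{RAK} gave this answer. This leads to the following question.
\begin{quote}
\emph{How dense must a random graph be for label propagation to end with a single label?}
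\end{quote}

The question has been studied for \emph{synchronous} variants, in which all vertices update at once. Kothapalli, Pemmaraju and Sardeshmukh~\cite{KPS} obtained a single label for $np\ge n^{3/4+\varepsilon}$ and conjectured that logarithmic degrees suffice. Knierim, Lengler, Pfister, Schaller and Steger~\cite{KLPSS} disproved the conjecture by showing that many labels survive for degrees up to $n^{\varepsilon}$, for some small $\varepsilon>0$. Kiwi, Lichev, Mitsche and Pra{\l}at~\cite{KLMP} obtained a single label for $np\ge n^{5/8+\varepsilon}$ in a related variant. These results do not locate a threshold. For the asynchronous algorithm, which is the one proposed in~\cite{RAK}, we know of no rigorous result on $\Gnp$.

We find the threshold for the asynchronous algorithm. Our starting point is an idea that Mohan and Pra{\l}at~\cite{MP} used for asynchronous majority dynamics with two opinions. The outcome is decided in an opening phase, during which the vertices that act are acting for the first time. One can therefore expose edges only when they are needed and compare the opening phase with independent random variables. Once an opinion has a firm lead, concentration of degrees does the rest. In~\cite{MP} the correct opinion has a constant advantage from the start, and the dynamics is monotone. Here there are $n$ symmetric labels and no monotonicity, so the main task is to show that a unique leader emerges.

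\subsection{The Model}

Let $G$ be a graph on $V=\{1,\dots,n\}$. Initially each vertex $v$ holds the label $v$. The algorithm runs in \emph{rounds}. In each round the vertices are listed in a uniformly random order, independently of everything else, and are updated one by one. Each update is a \emph{step}.

When $v$ is updated, the \emph{count} of a label is the number of neighbours of $v$ that currently hold it. Labels of maximum count are \emph{dominant}. Two rules for breaking ties are in common use.
\begin{itemize}
\item[(O)] The original rule~\cite{RAK}: $v$ takes a uniformly random dominant label.
\item[(R)] The retention rule (see~\cite{BC}): $v$ keeps its label if it is dominant, and otherwise takes a uniformly random dominant label.
\end{itemize}
Isolated vertices never change. The algorithm stops at the end of the first round after which every vertex holds a dominant label. The \emph{class} of a label is the set of vertices holding it.

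Under (R), every change of label increases the number of edges whose endpoints agree. Hence the algorithm terminates on every graph.

\subsection{Our Results}\label{sec:results}

Our first result shows that consensus is reached almost immediately once the average degree exceeds a large multiple of $\sqrt{n/\log n}$.

\begin{theorem}\label{thm:above}
There is a constant $C$ with the following property. Suppose that $p=p(n)\ge C/\sqrt{n\log n}$, and run label propagation on $\Gnp$ with rule (O) or rule (R).

Then asymptotically almost surely (a.a.s.) all vertices hold the same label at the end of the second round.
\end{theorem}

When $p=o(1)$, the proof shows that the winning label is taken in every step of the first round after the first $O(1/(p^2\log(1/p)))$ steps. Our second result shows that, for the retention rule, the density in Theorem~\ref{thm:above} is best possible up to the constant.

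\begin{theorem}\label{thm:below}
There is a constant $c>0$ with the following property. Suppose that $\log n/n\ll p\le c/\sqrt{n\log n}$, and run label propagation on $\Gnp$ with rule (R).

Then a.a.s.\ every class has fewer than $10\log n$ vertices at all times. In particular, the algorithm terminates with more than $n/(10\log n)$ labels.
\end{theorem}

We do not attempt to bring $c$ and $C$ together, and we make no claim about rule (O) below the threshold.

\paragraph{Why the threshold is $(n\log n)^{-1/2}$.}
At first most vertices see no label twice, so they copy a random neighbour. This produces classes of size up to order $\log n$. A class of size $s$ also attracts vertices with two neighbours in it, and there are about $ns^2p^2/2$ of these. The second mechanism becomes self-sustaining when $np^2s$ is of order $1$. With $s$ of order $\log n$, this gives the threshold.

Thus multiplying $p$ by a constant takes the largest reported community from logarithmic size to the whole graph. In the sparser regime the algorithm reports many communities in a graph that has none, even when the degrees are as large as $n^{0.49}$.

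\subsection{Future Directions}

Several questions remain.
\begin{itemize}
\item Is there a sharp threshold at $p=c^*/\sqrt{n\log n}$ for some constant $c^*$? Near it, the winning label may need several rounds to take off.
\item Under rule (O), a vertex that sees no label twice keeps moving, so small classes need not freeze. We expect that consensus is then reached in much sparser graphs, but only after many rounds.
\item Our proof shows that the first label to take off is far ahead of the second. This suggests that one label also overruns a graph with a few large planted communities, unless they are very weakly connected. A proof would explain the ``monster communities'' seen in practice~\cite{LHLC}.
\item Our results do not determine the thresholds of the synchronous variants in~\cite{KPS,KLMP}.
\end{itemize}

\subsection{Related Work}

The closest results are those of~\cite{KPS,KLPSS,KLMP}. The first two papers break all ties by a fixed order on the labels. The third does so in the first round only, and breaks later ties at random. Tib\'ely and Kert\'esz~\cite{TK} observed that label propagation is a zero-temperature Potts dynamics. For a survey of related protocols, see~\cite{BCN}.

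With two opinions, the asynchronous model with private signals was introduced by Feldman, Immorlica, Lucier and Weinberg~\cite{FILW} and analysed on $\Gnp$ in~\cite{MP}. Gheissari, Newman and Stein~\cite{GNS} used a gradual exposure of edges to treat an unbiased start on dense random graphs. For synchronous updates and an unbiased start, Goel and Sah~\cite{GS} recently proved unanimity whenever $np\ge n^{\varepsilon}$. Theorem~\ref{thm:below} shows that $n$ initial opinions can behave very differently from two.

The scale $(n\log n)^{-1/2}$ is known from bootstrap percolation, where it is the threshold for some pair of vertices to infect $\Gnp$ under the two-neighbour rule~\cite{FKR,AK}. Our classes grow in a similar way, but they also compete, lose vertices, and spread along single edges. From that area we borrow the argument of Aizenman and Lebowitz~\cite{AL} of examining the first cluster to reach a given size.

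Finally, urns with superlinear reinforcement are known to end in monopoly; see, for example,~\cite{OS}. The usual tool is Rubin's exponential embedding~\cite{Davis}, which we use too. We need a quantitative version, with many competitors and rates that are known only approximately.

\section{Preliminaries}

\subsection{Notation}

In $\Gnp$ each pair of vertices is an edge with probability $p$, independently. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$. We write $d=np$, and $f\ll g$ means $f=o(g)$. Logarithms are natural. We omit rounding where it plays no role.

The order of the first round is $v_1,\dots,v_n$. A vertex \emph{copies} if no label has count above $1$ and it takes the label of a uniformly random neighbour. Under either rule, a vertex that changes its label either copies or has at least two neighbours in its new class.

\subsection{Concentration Tools}

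If $X$ is binomial or hypergeometric with mean $\mu$, then Chernoff's bound~\cite[Theorems~2.1 and~2.10]{JLR} gives
\begin{equation}\label{eq:chernoff}
\Prob(|X-\mu|\ge t)\le 2\exp\Big(-\frac{t^2}{2(\mu+t/3)}\Big).
\end{equation}
For binomial $X$ we also use $\Prob(X\ge j)\le(e\mu/j)^j$. We apply these bounds to sums of indicators whose conditional probabilities are bounded on the appropriate side, by comparison with a binomial variable.

Let $E_1,E_2,\dots$ be independent exponential variables of mean $1$. Bernstein's inequality~\cite[Theorem~2.8.2]{V} states that, for an absolute constant $c'>0$,
\begin{equation}\label{eq:bernstein}
\Prob\Big(\Big|\sum_i a_i(E_i-1)\Big|\ge t\Big)\le 2\exp\Big(-c'\min\Big\{\frac{t^2}{\sum_i a_i^2},\frac{t}{\max_i|a_i|}\Big\}\Big).
\end{equation}

The order of the vertices is independent of the graph. So~\eqref{eq:chernoff} with $t=d^{3/4}(\log n)^{1/4}$ and a union bound give the following.

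\begin{lemma}\label{lem:degrees}
If $d\gg\log n$, then a.a.s.\ every vertex has $p(n-k)+o(d)$ neighbours among $v_{k+1},\dots,v_n$, uniformly in $0\le k\le n$. In particular, all degrees are $(1+o(1))d$.
\end{lemma}

\subsection{Deferred Exposure}\label{sec:exposure}

After step $k$ of the first round, call $v_1,\dots,v_k$ \emph{used} and the other vertices \emph{fresh}. Fresh vertices still hold their own labels. A \emph{follower} of the label $\ell$ is a vertex other than $\ell$ that holds it. Let $m_\ell$ be the number of followers, and let $s_\ell\in\{m_\ell,m_\ell+1\}$ be the size of the class. Followers are used, so $m_\ell$ never decreases during the first round. A fresh vertex whose label has a follower is a \emph{root}.

We carry out the update of $v=v_{k+1}$ in three stages.
\begin{enumerate}
\item Expose all pairs between $v$ and the used vertices.
\item For each root $\ell\ne v$ whose label is held by a used neighbour of $v$, expose the pair $v\ell$.
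\item If $v$ has to copy, scan the other vertices in a uniformly random order, exposing their pairs with $v$, until a neighbour is found. Then $v$ takes the label of that neighbour.
\end{enumerate}
After the second stage we know the count of the label of $v$, and of every label held by a used neighbour. All other labels have count at most $1$. So we know whether $v$ has to copy, and if it does not, we can complete the update.

Let $\cH_k$ be the history of the first $k$ steps, including everything exposed in them. The following is immediate from the construction.

\begin{property}\label{prop:exposure}
Given $\cH_k$, the unexposed pairs are edges independently with probability $p$, and the order of the fresh vertices is uniform and independent of them. No pair of two fresh vertices is exposed. A fresh vertex that lies in an exposed edge is a root.
\end{property}

\section{Above the Threshold}\label{sec:above}

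In this section we prove Theorem~\ref{thm:above} for $p=o(1)$. Dense graphs are treated in Section~\ref{sec:dense}. Put $L=\log(1/p)\to\infty$ and
\[
K=\Big\lfloor\frac{C_0}{p^2L}\Big\rfloor,\quad m_0=\lceil L^{16}\rceil,\quad M=\lceil L^{32}\rceil,\quad S=\lceil L^{100}\rceil,\quad D=\Big\lceil\frac1{p^2L^{90}}\Big\rceil.
\]
Here $C_0=700/c_0$, where $c_0$ is the absolute constant of Lemma~\ref{lem:rates}. If the constant $C$ in the theorem is large enough, then
\begin{equation}\label{eq:range}
K\le \frac n{40}\qquad\text{and}\qquad \frac{\log n}n\le L^2p^2.
\end{equation}
Indeed, for $p\le n^{-1/4}$ this follows from $L\ge(\log n)/4$ and $np^2\ge C^2/\log n$, and for larger $p$ it follows from $np^2\ge\sqrt n$. Note that $p$ is smaller than every fixed power of $1/L$.

\paragraph{Overview.} The winner is decided within the first $2K$ steps. We first show that a label with $m$ followers gains another one at a rate proportional to $m^2$, up to a small error. We then distinguish three phases.
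\begin{itemize}
\item \textbf{Phase 1.} Within $K/2$ steps, many labels acquire two followers.
\item \textbf{Phase 2.} These labels race. One of them reaches $S$ followers by step $K$. Near ties are unlikely, so at that moment every other label has at most $M$ followers.
\item \textbf{Phase 3.} In $D$ more steps the leader grows while its rivals hardly move. After that, every updated vertex joins the leader.
\end{itemize}

\subsection{Growth Rates}

Call $\cH_k$ \emph{regular} if each used vertex lies in at most $7L^2pn$ exposed pairs with fresh vertices, and at most $2\log n$ of these pairs are edges.

\begin{lemma}\label{lem:regular}
A.a.s.\ $\cH_k$ is regular for all $k\le 2K$.
\end{lemma}

\begin{proof}
A pair between a used vertex $v$ and a fresh vertex can only have been exposed in the second or third stage of the update of $v$. Assume that all degrees lie between $d/2$ and $2d$. The second stage then exposes at most $2pn$ pairs. Except with probability $n^{-3}$, the scan in the third stage ends within $6\log n/p\le 6L^2pn$ vertices. This gives the bound on pairs.

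The third stage finds one edge. By~\eqref{eq:chernoff}, a.a.s.\ every vertex has at most $4Kp+10\log n$ neighbours among $v_1,\dots,v_{2K}$. This bounds the number of pairs exposed in the second stage. Those pairs were unexposed before, so the number of edges among them is binomial with mean $o(\log n)$. It exceeds $\log n$ with probability at most $n^{-3}$.
\end{proof}

Let $P_\ell$ be the probability, given $\cH_k$, that $\ell$ gains a follower in step $k+1$. We measure the competition between labels by
\[
Q=p^2\sum_{\ell:\ m_\ell\ge1}s_\ell^2,
\]
and write $Q_{-\ell}$ for the same sum without the term of $\ell$.

\begin{lemma}\label{lem:rates}
There is an absolute constant $c_0>0$ such that the following hold whenever $k<2K$ and $\cH_k$ is regular.
\begin{itemize}
\item[(a)] If $m_\ell\ge1$, then $P_\ell=O(s_\ell^2p^2+s_\ell L^2p^2)$.
\item[(b)] If $s_\ell\ge2$ and $Q_{-\ell}\le1/10$, then $P_\ell\ge c_0\min\{s_\ell^2p^2,1\}$.
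\item[(c)] If $Q\le1/10$, then there is a number $\varphi\in[p^2/4,p^2/2]$, determined by $\cH_k$, such that
\[
P_\ell=\varphi\, m_\ell^2+O(m_\ell L^2p^2)\qquad\text{for all $\ell$ with }1\le m_\ell\le S.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=s_\ell$ and $v=v_{k+1}$. The vertex $v$ is uniform among at least $0.95n$ fresh vertices, and it is a root with probability at most $1/19$. By regularity and~\eqref{eq:range}, the expected numbers of exposed pairs and of exposed edges between $v$ and the class of $\ell$ are at most
\begin{equation}\label{eq:exposed}
8sL^2p\qquad\text{and}\qquad 3sL^2p^2,
\end{equation}
respectively.

(a) Suppose that $v$ has no exposed edge to the class. Then it has two neighbours there with probability at most $s^2p^2$. It copies a given member with probability at most
\[
p\cdot\E\frac1{1+\Bin(n/2,p)}\le\frac2n,
\]
because its pairs with fresh vertices are unexposed. Since $1/n\le L^2p^2$, adding the second bound in~\eqref{eq:exposed} proves (a).

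(b) By~\eqref{eq:exposed} and Markov's inequality, with probability at least $0.9$ the vertex $v$ is not a root and has more than $2s/3$ unexposed pairs with the class. Such a vertex has two neighbours in the class with probability $\Omega(\min\{s^2p^2,1\})$. It lies in no exposed edge. So, independently, no other label has count at least $2$ with probability at least $1-Q_{-\ell}$. If both events occur, then $v$ takes the label $\ell$.

(c) For a fresh vertex $u$, imagine that $u$ is updated next and sees, besides its true neighbours, a new label with count $2$. Let $\psi_u$ be the conditional probability that it takes this label. Let $\varphi$ be $p^2/2$ times the average of $\psi_u$ over the fresh vertices. If $u$ is not a root, then $\psi_u\ge1-Q$. Hence $\varphi\in[p^2/4,p^2/2]$.

Suppose that $v\ne\ell$ has no exposed pair with the class of $\ell$. The probability that it has exactly two neighbours in the class and takes $\ell$ is
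\[
\binom s2p^2(1-p)^{s-2}\big(\psi_v+O(s^2p^2)\big).
\]
The error term accounts for the event that $\ell$ itself competes with the imaginary label. Counts of at least $3$ contribute $O(s^3p^3)$, and copying contributes $O(s/n)$.

Vertices with an exposed pair to the class but no exposed edge, together with the vertex $\ell$, form a fraction $O(sL^2p)$ of the fresh vertices. Each of them becomes a follower with probability $O(s^2p^2+s/n)$. Vertices with an exposed edge form a fraction $O(sL^2p^2)$. Altogether,
\[
P_\ell=\varphi s^2+O(s^3L^2p^3+sL^2p^2).
\]
Since $s^2p\le1$ and $|s-m_\ell|\le1$, this proves (c).
\end{proof}

Next we check that the competition stays light.

\begin{lemma}\label{lem:competition}
A.a.s.\ $Q=o(1)$, uniformly over all steps $k\le K$ at which no label has more than $S$ followers.
\end{lemma}

\begin{proof}
Let $j=\lceil\sqrt L\rceil$. We count the labels with at least $j$ followers at step $K$, on the event that all degrees are at least $d/2$. Fix the order of the vertices. There are $n$ choices for the label and at most $K^j/j!$ choices for its first $j$ followers.

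The $i$-th follower either is adjacent to two of the $i$ earlier holders of the label, or is adjacent to one of them and copies it. For $i=1$ only the second option exists. The edges required for different followers are distinct. Given the graph and the past, a specified copy has probability at most $2/d$. So the expected number of such labels is at most
\[
n\,\frac{K^j}{j!}\cdot\frac2n\prod_{i=2}^j\Big(i^2p^2+\frac{2i}n\Big)\le 2K\Big(Kjp^2+\frac{2K}n\Big)^{j-1}\le 2K\cdot10^{1-j}.
\]
By Markov's inequality, a.a.s.\ there are at most $2^{-j}K$ of them. Since $s_\ell\le2m_\ell$ and $\sum_\ell m_\ell\le K$, we get $Q\le4p^2K(j+2^{-j}S^2)=o(1)$.
\end{proof}

Let $T$ be the first step at which some label has $S$ followers, or the history is not regular, or $Q>1/10$. If none of these happens by step $K$, put $T=K$. Lemma~\ref{lem:rates} applies at all steps $k<T$. By Lemmas~\ref{lem:regular} and~\ref{lem:competition}, a.a.s.\ the process is not stopped for the second or third reason.

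\subsection{Phase 1: The First $K/2$ Steps}

A label with at least two followers is a \emph{runner}.

\begin{proposition}\label{prop:phase1}
A.a.s.\ either $T\le K/2$, or there are at least $1/p$ runners at step $K/2$.
\end{proposition}

\begin{proof}
Each of the first $K/2$ steps updates a root with conditional probability at most $1/79$. So a.a.s.\ at most $K/50$ of them do. A.a.s.\ no vertex is isolated, and then each of the other steps creates a follower.

Suppose that $K/4\le k\le K/2$, that $k<T$, and that there are fewer than $1/p$ runners. The runners have at most $S/p=o(K)$ followers in total. So at least $K/4-K/50-o(K)$ labels have exactly one follower. If such a label $\ell$ is no longer held by the vertex $\ell$, then that vertex was updated while it was a root. Hence at least $K/5$ labels have $m_\ell=1$ and $s_\ell=2$.

By Lemma~\ref{lem:rates}(b), step $k+1$ then creates a runner with conditional probability $\Omega(Kp^2)=\Omega(1/L)$. There are $K/4$ such steps and $K/L\gg1/p$. The claim follows from~\eqref{eq:chernoff}.
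\end{proof}

\subsection{Phase 2: The Race}

The aim of this subsection is the following proposition.

\begin{proposition}\label{prop:phase2}
A.a.s., at step $T$ one label $\ell^*$ has $S$ followers and every other label has at most $M$ followers.
\end{proposition}

We embed the first $T$ steps in continuous time. Number the runners in order of appearance; there are at most $K\le p^{-2}$ of them. Let $E_{i,m}$, for $i\ge1$ and $m\ge2$, be independent exponential variables of mean $1$.

Suppose that the $i$-th runner is $\ell$ and that it has $m$ followers. During a step, it uses up the amount $E_{i,m}$ at rate $P_\ell/\varphi$, continuing from where it was at the end of the previous step. An additional independent exponential clock runs at rate $(1-\sum P_\ell)/\varphi$, where the sum is over the runners. The step ends when a runner has used up its amount, or when the additional clock rings. We then sample the step conditioned on the event that this runner, or respectively no runner, gains a follower.

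By the lack of memory of the exponential distribution, this generates the correct law. Given the past, the duration of a step is exponential with mean $\varphi$.

The race will be governed by independent copies of
\[
R=\sum_{m=m_0}^{S-1}\frac{E_m}{m^2},
\]
where the $E_m$ are independent exponential variables of mean $1$. Put
\[
\sigma=m_0^{-3/2},\qquad w=\frac{\sigma}{10L},\qquad g=\frac{L^4}{m_0^2}\le\frac{\sigma}{L^4}.
\]
Here $\sigma$ is the scale of the fluctuations of $R$, and $g$ will bound the effect of the error in Lemma~\ref{lem:rates}(c). The next lemma says that $R$ is much more likely to beat a given value clearly than to nearly tie with it. Its proof is in the appendix.

\begin{lemma}\label{lem:ties}
We have $\Prob(|R-\E R|>\sigma L)\le p^3$. Moreover, uniformly in $x\in\mathbb R$,
\[
\Prob(|R-x|\le5g)\le O(g/w)\,\Prob(R\le x-w)+p^3.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:phase2}]
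\emph{Some runner reaches $S$.} Let $j=\lfloor L/10\rfloor$. Call the $i$-th runner \emph{lucky} if $\sum_{m\ge2}E_{i,m}/m^2\le5/j$. This holds if $E_{i,m}\le(m/j)^2$ for all $2\le m\le j$ and $\sum_{m>j}E_{i,m}/m^2\le4/j$. By Markov's inequality for the last sum, the probability of being lucky is at least
\[
\frac34\prod_{m=1}^j\frac{m^2}{2j^2}\ge\frac34(2e^2)^{-j}\ge\frac34p^{0.3}.
\]
So a.a.s.\ one of the first $1/p$ indices is lucky.

Suppose that no label reaches $S$ followers by step $K$. Then a.a.s.\ $T=K$, and by Proposition~\ref{prop:phase1} a lucky runner has appeared by step $K/2$. By Lemma~\ref{lem:rates}(b), its rate is at least $c_0m^2$ while it has $m$ followers. So it reaches $S$ within time $5/(c_0j)\le60/(c_0L)$. On the other hand, $\varphi\ge p^2/4$, so steps $K/2+1,\dots,K$ a.a.s.\ last at least $Kp^2/10>60/(c_0L)$ in total. This is a contradiction. Hence a.a.s.\ some label $\ell^*$ has $S$ followers at step $T$.

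\emph{There are no near ties.} From now on, consider only the runners that reach $m_0$ followers by step $T$, and renumber them in the order in which they do so. Let $\alpha_1\le\alpha_2\le\dots$ be the corresponding times. Put
\[
R_i=\sum_{m=m_0}^{S-1}\frac{E_{i,m}}{m^2},\qquad U_i=\alpha_i+R_i .
\]
The variables in $R_i$ are not consulted before time $\alpha_i$. So, given the process up to time $\alpha_i$ and $R_1,\dots,R_{i-1}$, the variable $R_i$ has the law of $R$.

Let $u_i=\min_{i'<i}U_{i'}$. Say that $i\ge2$ is a \emph{tie} if $|U_i-u_i|\le5g$, and a \emph{record} if $U_i\le u_i-w$. Count only those $i$ for which $R_1,\dots,R_{i-1}$ are all within $\sigma L$ of $\E R$. By Lemma~\ref{lem:ties}, a.a.s.\ this excludes no index.

For the indices counted, $u_i$ is within $\sigma L$ of $\alpha_1+\E R$. The upper bound comes from $U_1$, and the lower bound from $\alpha_{i'}\ge\alpha_1$. Each record lowers the running minimum by at least $w$, so there are at most $2\sigma L/w+1$ records. Apply Lemma~\ref{lem:ties} conditionally, with $x=u_i-\alpha_i$, and sum over $i$. The expected number of ties is at most
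\[
O(g/w)\Big(\frac{2\sigma L}w+1\Big)+Kp^3=O(gL^3/\sigma)+o(1)=o(1).
\]
If the two smallest of the $U_i$ were within $5g$ of each other, the later of the two would be a tie. So a.a.s.\ they differ by more than $5g$, or there is only one.

\emph{The rivals are small.} A.a.s.\ $E_{i,m}\le3L$ for all runners and all $m\le S$. By Lemma~\ref{lem:rates}(c), a runner with $m\ge m_0$ followers has rate $m^2(1+O(L^2/m))$. Its stay at $m$ therefore lasts $E_{i,m}/m^2+O(L^3/m^3)$, or less if the stay is cut short at step $T$. These errors sum to $O(L^3/m_0^2)\le g$.

Let $\tau$ be the time at which step $T$ ends, and let $i^*$ be the index of $\ell^*$. Then $|U_{i^*}-\tau|\le g$. Let $i\ne i^*$ be a runner with $m\ge m_0$ followers at time $\tau$. It has reached $m$ but not $S$, and $\sum_{m'\ge m}3L/m'^2\le6L/m$. Hence
\[
U_i-\frac{6L}m-g\le\tau\le U_i+g .
\]
The upper bound gives $U_i\ge U_{i^*}-2g$ for every such $i$. As the two smallest values differ by more than $5g$, the smallest is $U_{i^*}$. Therefore $U_i>U_{i^*}+5g\ge\tau+4g$. The lower bound now gives $6L/m\ge3g$, that is, $m\le2L/g\le M$.
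\end{proof}

\subsection{Phase 3: The Takeover}

We call the labels other than $\ell^*$ \emph{rivals}.

\begin{proof}[Proof of Theorem~\ref{thm:above} for $p=o(1)$]
We may assume the conclusion of Proposition~\ref{prop:phase2}, and that $Q=o(1)$ at step $T$. Note that $T+D\le2K$. In the estimates below we stop the process if the history ceases to be regular, which a.a.s.\ does not happen.

\emph{The rivals stay small.} By Lemma~\ref{lem:rates}(a), a rival with between $1$ and $2M$ followers gains one with probability $O(M^2p^2)$ per step. Follow each rival from step $T$, or from its first follower if that comes later. The probability that it makes $M$ gains by step $T+D$ is at most $(O(DM^2p^2))^M\le L^{-M}$. At most $2K\le2p^{-2}$ labels ever need to be followed. So a.a.s.\ every rival class has at most $2M$ vertices until step $T+D$. During this period $Q_{-\ell^*}$ increases by $O(DMp^2)=o(1)$.

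\emph{The leader grows.} While these bounds hold, Lemma~\ref{lem:rates}(b) applies to $\ell^*$. The expected number of steps it needs to reach $p^{-3/2}$ followers is at most
\[
\sum_{S\le m\le p^{-3/2}}\frac1{c_0\min\{m^2p^2,1\}}=O\Big(\frac1{p^2S}+p^{-3/2}\Big)=o(D).
\]
So a.a.s.\ this happens at a step $T'\le T+D/2$. Let $X$ be the set of followers of $\ell^*$ at step $T'$.

\emph{Everyone joins the leader.} Condition on $\cH_{T'}$ and expose all remaining pairs between $X$ and the fresh vertices. Call a fresh vertex \emph{loyal} if it has more than $2M$ neighbours in $X$. By regularity, all but $o(n)$ fresh vertices had at least $|X|/2$ unexposed pairs with $X$. Each of these is loyal with probability $1-o(1)$, since $p|X|\gg M$. So a.a.s.\ at least $90\%$ of the fresh vertices are loyal.

The order of the fresh vertices and the pairs among them are still unexposed. Consider a position $k>T'+D/2$, and put $i=k-T'-1$. Except with probability $e^{-\Omega(pi)}$, at least $i/2$ of the vertices $v_{T'+1},\dots,v_{k-1}$ are loyal, and $v_k$ has at least $pi/4>2M$ neighbours among these loyal vertices. The exceptional probabilities sum to $O(p^{-1}e^{-\Omega(pD)})=o(1)$. So a.a.s.\ this holds for all such $k$.

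As long as no rival class has more than $2M$ vertices, every loyal vertex takes $\ell^*$ when it is updated. This covers all steps from $T'+1$ to $T+D$. It now follows by induction on $k>T+D$ that $v_k$ has more than $2M$ neighbours holding $\ell^*$, so that it takes $\ell^*$ and no rival grows.

Thus $v_{2K+1},\dots,v_n$ all hold $\ell^*$ at the end of the first round. By Lemma~\ref{lem:degrees} and~\eqref{eq:range}, every vertex has more than half of its neighbours in this set. So $\ell^*$ is the only dominant label in every step of the second round.
\end{proof}

\section{Below the Threshold}\label{sec:below}

In this section we use rule (R) and assume that $\log n/n\ll p\le c/\sqrt{n\log n}$. We must now control all rounds at once. We group the vertices into clusters, show that a large cluster would leave a certificate in the graph, and count the certificates.

\subsection{Clusters}

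A \emph{move} is an update that changes a label. An edge is \emph{monochromatic} if its endpoints hold the same label, and \emph{bichromatic} otherwise. Under rule (R), a move creates more monochromatic edges than it destroys. A vertex copies only if it lies in no monochromatic edge.

Let $F$ be the graph of all edges that have been monochromatic at some time so far. The components of $F$ are the \emph{clusters}. Every class lies within a cluster. A move adds edges to $F$ only between the mover and its new class, so it joins at most two clusters. If it does join two, we call it \emph{merging}. A merging copy is \emph{primary} if the mover was isolated in $F$, and \emph{secondary} otherwise.

A vertex that is isolated in $F$, but not in $G$, moves at its first update. So primary copies occur only in the first round. Given $G$, choose in advance a uniformly random neighbour $\pi(v)$ of each vertex $v$, independently. If $v$ makes a primary copy, it copies $\pi(v)$. All other choices use new randomness.

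For $A\subseteq V$, define $W(A)$ as follows. Start with $A$, go through $v_1,\dots,v_n$, and add $v_k$ whenever $\pi(v_k)$ is already in the set. Put $h=\lceil10\log n\rceil$.

\begin{lemma}\label{lem:typical}
A.a.s.\ the following hold.
\begin{itemize}
\item[(a)] Every set of $s\le\log^6n$ vertices spans at most $3s$ edges.
\item[(b)] $|W(A)|\le\log^6n$ for every set $A$ with $|A|<2h$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) fails with probability at most $\sum_{s\le\log^6n}n^s(s^2p)^{3s}=o(1)$.

For (b), split the first round into four quarters and let $j=\lceil2\log n\rceil$. Fix a vertex $u$ and a quarter. Suppose that there are $j$ other vertices in that quarter, each of which is mapped by $\pi$ to $u$ or to an earlier one of them. On the event that all degrees are at least $d/2$, this has probability at most
\[
\binom{\lceil n/4\rceil}{j}\,j!\,\Big(p\cdot\frac2d\Big)^j\le0.51^j=o(1/n).
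\]
So a.a.s.\ it happens for no vertex and no quarter. The set in the definition of $W(A)$ then grows by a factor of at most $j$ in each quarter, and $2hj^4\le\log^6n$.
\end{proof}

Suppose that some cluster reaches $h$ vertices. Stop at the first such moment and call this cluster $B$. Then $h\le|B|<2h$, and its vertices have made exactly $|B|-1$ merging moves. Let $r$ of these be secondary copies, and let $b$ of them be moves that are not copies. The rest are primary copies. So the set $A$ of vertices of $B$ that made no primary copy has size
\[
a=r+b+1.
\]

Each merging copy added one edge to $F$. Each of the other $b$ merging moves added at least two edges at the mover. We choose two of them and call the pair a \emph{cherry}. Let $x$ be the number of remaining edges of $F$ in $B$.

Secondary copies are the main difficulty, because a vertex may be abandoned by its class and copy again many times. The next lemma shows that each of them must be paid for by cherries or remaining edges.

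\begin{lemma}\label{lem:secondary}
If $G$ satisfies Lemma~\ref{lem:typical}(a), then $r\le10(2b+x)$.
\end{lemma}

\begin{proof}
We consider only moves by vertices of $B$. Call a move \emph{costly} if it is not a merging copy. Let $N$ be the number of costly moves, and let $Z$ be the final number of bichromatic edges of $F$ in $B$.

A merging copy does not change the number of bichromatic edges of $F$. A costly move that adds $f$ edges to $F$ raises this number by at most $f-1$, since it creates more monochromatic edges than it destroys. The costly moves add $2b+x$ edges in total. Hence
\begin{equation}\label{eq:budget}
N+Z\le2b+x.
\end{equation}

Every subset of $B$ spans at most three times as many edges as it has vertices. By a theorem of Hakimi~\cite{Hakimi}, this is equivalent to the existence of an orientation of the edges in $B$ with all out-degrees at most $3$. Fix such an orientation.

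Consider a secondary copy by a vertex $v$. At some earlier time $v$ lay in a monochromatic edge, and now it lies in none. Consider the last move before the copy that destroyed such an edge. It was not made by $v$, since a vertex has a neighbour with its label right after moving. So it was made by a neighbour $u$. It was not a copy, so it was costly. The edge $uv$ is bichromatic from that move until after the copy by $v$.

Associate with the copy this edge and the maximal time interval, beginning with the move of $u$, in which the edge is bichromatic. Distinct secondary copies by $v$ that use the same edge have disjoint intervals. We distinguish four cases.
\begin{enumerate}
\item The edge is directed from $u$ to $v$. Charge the copy to the move of $u$ and this out-edge. There are at most $3N$ such copies.
\end{enumerate}
In the other cases the edge is directed from $v$ to $u$. A move that ends the interval reuses an edge of $F$, so it is not merging and is therefore costly.
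\begin{enumerate}
\setcounter{enumi}{1}
\item The interval does not end. There are at most $Z$ such copies.
\item The interval contains a costly move of $v$, or is ended by one. Charge the copy to that move and the out-edge $vu$. There are at most $3N$ such copies.
\item Otherwise, the interval is ended by a move of $u$ to the label of $v$, and $v$ obtained that label by a merging copy made while $uv$ was in $F$. Charge the copy to this move of $u$.
\end{enumerate}
In the last case no move of $u$ is charged twice. Indeed, suppose that it is charged for $v$ and $v'$, and that $v$ obtained their common label first. When $v'$ obtained it, the edges $uv$ and $uv'$ were both in $F$. So $v'$ was already in the cluster containing that class, and its copy was not merging, a contradiction.

Altogether $r\le7N+Z$, and the lemma follows from~\eqref{eq:budget}.
\end{proof}

\subsection{Counting Certificates}

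\begin{proof}[Proof of Theorem~\ref{thm:below}]
It is enough to show that a.a.s.\ no cluster reaches $h$ vertices. Fix the order of the first round. Call $G$ \emph{good} if it satisfies Lemmas~\ref{lem:degrees} and~\ref{lem:typical}(a). Suppose that $G$ is good, that Lemma~\ref{lem:typical}(b) holds, and that the cluster $B$ above exists.

If $v$ makes a primary copy, then $\pi(v)$ is not isolated in $F$ afterwards. So $\pi(v)$ either lies in $A$ or made its own primary copy earlier. By induction, $B\subseteq W=W(A)$. Hence $s=|W|$ satisfies $h\le s\le\log^6n$.

The \emph{certificate} of $B$ consists of:
\begin{itemize}
\item the set $A$, the set $W$, and the values of $\pi$ on $W\setminus A$;
\item for each vertex of $B$, the ordered list of the vertices it copied in secondary copies;
\item the $b$ cherries and the $x$ remaining edges.
\end{itemize}
All edges named in the certificate are distinct. To see this, note that an edge $v\pi(v)$ with $v\in W\setminus A$ either belongs to a primary copy in $B$ or has its endpoint $v$ outside $B$.

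We bound the expected number of certificates with given $s,r,b,x$. Each named edge contributes a factor $p$. We multiply by a bound, valid for every good $G$, on the conditional probability of the required random choices.

\emph{The set $W$.} There are at most $n^a/a!$ choices for $A$. Let $k_1<\dots<k_{s-a}$ be the positions of the vertices of $W\setminus A$. The $i$-th of them has $a+i-1$ possible values of $\pi$, and each value has weight $p\cdot(1+o(1))/d=(1+o(1))/n$.

In addition, no vertex outside $W$ may be mapped by $\pi$ to an earlier vertex of $W\setminus A$. In a good graph there are at least $\sum_ip(n-k_i)-o(sd)$ edges from $W\setminus A$ to later vertices outside $W$. So this event has probability at most $\exp(-\sum_i(1-k_i/n)+o(s))$, independently of the values of $\pi$ on $W$.

Put $\rho=1-1/e$, and note that $\frac1n\sum_{k=1}^ne^{-(1-k/n)}=\rho+o(1)$. Summing over the positions, the total weight for a given $A$ is at most
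\[
e^{o(s)}\,\frac{(s-1)!}{(a-1)!}\cdot\frac{\rho^{s-a}}{(s-a)!}=e^{o(s)}\binom{s-1}{a-1}\rho^{s-a}.
\]

\emph{The secondary copies.} There are at most $\binom{s+r}r s^r$ choices for the lists. Condition on $G$ and $\pi$. Given that a copy is secondary, its target is uniform among the neighbours outside the cluster of the mover. That cluster has fewer than $h=o(d)$ vertices, so there are at least $d/2$ such neighbours. Each entry of a list therefore has weight at most $p\cdot2/d=2/n$.

\emph{The other edges.} The cherries contribute at most $(s^3p^2)^b/b!$, and the remaining edges at most $(s^2p)^x$.

We multiply these factors and use $a=r+b+1$. The expected number of certificates is at most
\[
n\,e^{o(s)}\rho^s\left[\frac{2^r}{\rho^a}\cdot\frac{s^{a-1}}{a!}\binom{s-1}{a-1}\binom{s+r}r\right]\frac{(np^2s^2)^b}{b!}\,(s^2p)^x .
\]
For all $y>0$ and integers $i\ge0$ we have $y^i/i!\le20^ie^{y/20}$. Also $\binom{s-1}{a-1}\le s^a/a!$ and $\binom{s+r}r\le(2s)^r/r!$. So the expression in square brackets is at most $\beta^ae^{s/5}$, where $\beta=4\cdot20^3$. By Lemma~\ref{lem:secondary}, $a\le21b+10x+1$.

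There are at most $s$ values of $r$, and $\sum_x(\beta^{10}s^2p)^x\le2$. For the sum over $b$, put $y=\beta^{21}np^2s^2$ and $Y=1+s/(40h)$. Since $b<2h$,
\[
\sum_{b<2h}\frac{y^b}{b!}\le Y^{2h}e^{y/Y}\le\exp\Big(\frac s{20}+40\beta^{21}np^2hs\Big)\le e^{s/10}.
\]
The last inequality holds for small $c$, because $np^2h\le11c^2$. Finally, $\rho e^{0.3}<e^{-0.15}$. So the expected number of all certificates is at most
\[
n\sum_{s\ge h}e^{-0.15s+o(s)}\le n^{-1/2+o(1)}.
\]
This proves the theorem.
\end{proof}

\section{Dense Random Graphs}\label{sec:dense}

It remains to prove Theorem~\ref{thm:above} when $p$ does not tend to $0$. By passing to subsequences, we may assume that $p\to p_0\in(0,1]$. The opening steps are then described by an urn that does not depend on $n$.

The state of the urn is a finite list of integers $s_i\ge2$, initially empty. In each step we draw independent variables $X_i\sim\Bin(s_i,p_0)$. If some $X_i\ge2$, we add $1$ to an entry chosen uniformly among those with the largest $X_i$. Otherwise we append a new entry equal to $2$. The following lemma is proved in the appendix.

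\begin{lemma}\label{lem:urn}
Almost surely, all but finitely many steps of the urn increase the same entry.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:above} for $p\to p_0>0$]
In any fixed number of steps, a.a.s.\ only $O(\log n)$ pairs with fresh vertices are exposed. So a.a.s.\ each vertex updated in these steps lies in no exposed pair, and each copy lands on a fresh vertex that is not a root. Hence the sizes of the classes with a follower converge in distribution to the urn.

Let $\varepsilon>0$. Choose $k_0$ so that, with probability at least $1-\varepsilon$, all steps of the urn after step $k_0$ increase the same entry. Then choose $k_1>k_0$ so that, for large $n$,
\[
\sum_{k>k_1}\Prob\big(\Bin(k-k_0-1,p)\le k_0+1\big)\le\varepsilon.
\]
With probability at least $1-2\varepsilon-o(1)$, the vertices $v_{k_0+1},\dots,v_{k_1}$ all take the same label, and every $v_k$ with $k>k_1$ has more than $k_0+1$ neighbours among $v_{k_0+1},\dots,v_{k-1}$. Every other class has at most $k_0+1$ vertices. By induction, all later vertices of the first round take this label too. The second round is completed as in Section~\ref{sec:above}.
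\end{proof}

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ties}]
We have $\sum_{m\ge m_0}m^{-4}\le\sigma^2$ and $\sigma/m_0^{-2}=\sqrt{m_0}\ge L$. So~\eqref{eq:bernstein} bounds the first probability by $2e^{-c'L^2}\le p^3$.

For the second claim, let $I=\{m_0,\dots,2m_0-1\}$ and put
\[
\Sigma=\sum_{m\in I}E_m,\qquad R'=\sum_{m\in I}\frac{E_m}{m^2}\ge\frac{\Sigma}{4m_0^2}.
\]
Call the vector $E=(E_m)$ \emph{typical} if $|\Sigma-m_0|\le L\sqrt{m_0}$. By~\eqref{eq:bernstein}, this fails with probability at most $p^3$.

Let $\eta_0=1/(L\sqrt{m_0})$. For $\eta\in[\eta_0,2\eta_0]$, let $E^\eta$ be obtained from $E$ by multiplying the coordinates in $I$ by $1+\eta$. This replaces $R$ by $R+\eta R'$. At a typical point, the density of $E$ divided by the density of $E^\eta$ is
\[
(1+\eta)^{m_0}\exp\Big(-\frac{\eta\Sigma}{1+\eta}\Big)=\exp\big(\eta(m_0-\Sigma)+O(\eta^2m_0)\big)=O(1).
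\]
If $E^\eta$ is typical, then the unscaled sum $\Sigma$ is at least $m_0/2$, and so $R'\ge1/(8m_0)$. Therefore
\[
\Prob\big(|R-x|\le5g,\ E\text{ typical}\big)\le O(1)\,\Prob\Big(|R+\eta R'-x|\le5g,\ R'\ge\frac1{8m_0}\Big).
\]

Now average over $\eta\in[\eta_0,2\eta_0]$. For fixed $E$, the set of $\eta$ for which the last event holds has length at most $80gm_0$. It is empty unless
\[
R\le x+5g-\frac{\eta_0}{8m_0}=x+5g-\frac{\sigma}{8L}\le x-w .
\]
So the average is at most $O(gm_0/\eta_0)\,\Prob(R\le x-w)$. Since $m_0/\eta_0=L/\sigma=1/(10w)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:urn}]
After $k$ steps the entries sum to at least $k$, so the trials that make up the $X_i$ contain at least $k/3$ disjoint pairs, each within one entry. The probability of appending a new entry is therefore at most $(1-p_0^2)^{k/3}$, which is summable. So there are finitely many entries, and it is enough to show that no two entries both grow forever.

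Fix two entries, with current values $s\ge s'$ and draws $X,X'$. Put $\Delta=s-s'$ and $t=s+s'$. We can write $X=X''+\Bin(\Delta,p_0)$, where $X''$ is an independent copy of $X'$. So the larger entry is at least as likely to grow as the smaller one. We claim that if $\Delta\ge\gamma\sqrt t$, for a large constant $\gamma=\gamma(p_0)$, then
\begin{equation}\label{eq:ratio}
\Prob(\text{smaller grows})\le8\xi\,\Prob(\text{larger grows}),\qquad\text{where }\xi=e^{-p_0^2\Delta^2/(2t)}.
\end{equation}

Condition on the other draws, and let $z$ be the maximum of $2$ and these draws. Put $\theta=p_0t/2$. By Hoeffding's inequality, each of the events $X\le\theta$ and $X'\ge\theta$ has probability at most $\xi$. If $z\le\theta$, then the larger entry grows with probability at least $1-2\xi$, and~\eqref{eq:ratio} follows.

Suppose that $z>\theta$, and let $j=\lfloor0.9p_0\Delta\rfloor$. The smaller entry grows with probability at most $\Prob(X'\ge z)$. The larger grows with probability at least
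\[
\Prob(X>z)\,\Prob(X'<\theta)\ge\tfrac14\Prob(X'\ge z-j),
\]
since $\Prob(\Bin(\Delta,p_0)>j)\ge1/2$. Binomial tails are log-concave, so $\Prob(X'\ge z)/\Prob(X'\ge z-j)$ is non-increasing in $z$ wherever it is defined. At $z=\lceil\theta\rceil$ it is at most $2\xi$, because then $z-j\le p_0s'-0.4p_0\Delta+2$. This proves~\eqref{eq:ratio}.

Now observe the pair only at the steps in which one of the two entries grows, and suppose that there are infinitely many such steps. Then $\Delta$ dominates the absolute value of a simple random walk. By the law of the iterated logarithm, $\Delta\ge2\gamma\sqrt t$ for infinitely many $t$.

By~\eqref{eq:ratio}, $\Delta$ increases with probability at least $3/4$ whenever $\Delta\ge\gamma\sqrt t$. So from any late time $t_0$ with $\Delta\ge2\gamma\sqrt{t_0}$, with probability at least $1/2$ we have
\[
\Delta\ge\gamma\sqrt{t_0}+(t-t_0)/4\ge\gamma\sqrt t\qquad\text{for all }t\ge t_0.
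\]
Repeating the attempt after each failure, we find that almost surely $\Delta/t$ is eventually bounded away from zero. The values of $\xi$ in~\eqref{eq:ratio} are then summable. By the conditional Borel--Cantelli lemma, the smaller entry grows only finitely often.
\end{proof}

\end{document}
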